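\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\srh}{s_{\mathrm{RH}}}

\title{Global stability of rarefaction waves and a speed bound for dispersive shock waves in Fermi-Pasta-Ulam lattices with Hertzian potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Riemann problem for the Hertzian lattice, for every exponent $\alpha>1$, every jump, and every square-summable perturbation of the step. For expansive data we prove that the lattice stays at a bounded $\ell^2$ distance from the rarefaction solution of the $p$-system for all time, even if the chain breaks. Inside the fans the $\ell^2$ error tends to zero, although the lattice has no dissipation. For compressive data we prove that the front of the dispersive shock wave is at least as fast as the classical shock. These results give the error of the log-KdV and generalized-KdV rarefaction waves uniformly in time. They also show that the solitonic-edge speeds obtained from these two models by DSW fitting are too small, at leading order in $\alpha-1$, whenever the ratio of the two strains is at least $9$.
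\end{abstract}

\tableofcontents

\section{Introduction}

A step in a nonlinear lattice typically resolves into rarefaction waves (RWs), which are smooth expanding fans, and dispersive shock waves (DSWs), which are expanding trains of oscillations \cite{EH}. For the integrable Toda lattice both have been analysed rigorously \cite{VDO,DKKZ,EMT}. In particular, Egorova, Michor and Teschl \cite{EMT} obtain the RW with pointwise error $O(1/t)$ inside the fans for exponentially localized perturbations. For non-integrable Fermi-Pasta-Ulam (FPU) lattices the picture rests on simulations and formal asymptotics \cite{Yas,YBCK}. Herrmann and Rademacher \cite{HR} found numerically that RWs follow the $p$-system, and noted that no way was known to predict the front speed of a DSW from the data. The available approximation theorems cover finite intervals of a slow time \cite{BLL,CKS,DP}. Blanc and Josien \cite{BJ} proved that chains with bounded strains do not converge to shock solutions of the $p$-system.

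Our starting point is the work of Yang \cite{Y} on the Hertzian lattice. It describes RWs and DSWs through the log-KdV and generalized-KdV models of James and Pelinovsky \cite{JP}, which are derived for exponents $\alpha$ near $1$. It computes their self-similar solutions and, by El's fitting method \cite{El}, their DSW edge speeds. The predictions are tested numerically. They agree well with the lattice at $\alpha=1.1$ and deteriorate towards the physical value $\alpha=3/2$.

Here we work with the lattice itself, for all $\alpha>1$ and with no smallness assumption. Theorem \ref{thm:RW} proves that RWs are globally stable, and asymptotically stable inside the fans. Theorem \ref{thm:DSW} bounds the speed of a DSW from below by the Rankine--Hugoniot speed. To our knowledge neither statement was known for a non-integrable FPU lattice. We use the relative entropy of Dafermos and DiPerna \cite{Da,Di}, whose favourable sign along a RW is familiar from viscous flow \cite{MN}. We also use the passage from a virial estimate to local energy decay, as in \cite{KMM}. The ingredients specific to this paper are a control of the velocities in the fan without viscosity, and a comparison principle for time averages of the lattice solution.

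The paper is organized as follows. Section \ref{sec:model} introduces the lattice and the classical Riemann solution, and Section \ref{sec:energy} collects the energy estimates. Sections \ref{sec:RW} and \ref{sec:DSW} treat RWs and DSWs. Section \ref{sec:comp} compares the results with the predictions of \cite{Y}, and Section \ref{sec:concl} lists what remains open. One estimate, uniform as $\alpha\to1$, is proved in the Appendix.

\section{Model description and theoretical setup}\label{sec:model}

Let $x_n$ be the displacement of particle $n\in\mathbb Z$, let $p_n=\dot x_n$, and let $r_n=x_{n-1}-x_n$ be the overlap of two neighbours. With $[r]_+=\max(r,0)$, the Hertzian lattice is
\begin{equation}\label{lat}
\dot r_n=p_{n-1}-p_n,\qquad \dot p_n=F(r_n)-F(r_{n+1}),\qquad F=V',\quad V(r)=\frac{[r]_+^{\alpha+1}}{\alpha+1},
\end{equation}
where $\alpha>1$. The strain in \cite{Y} is $u_n=-r_n$, and it is assumed there to remain negative. In that regime the two models coincide. We allow contacts to open, so no such assumption is needed.

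The \emph{step} equals $(r_-,p_-)$ for $n<0$ and $(r_+,p_+)$ for $n\ge0$, where $r_\pm\ge0$. Throughout, the initial data are the step plus a perturbation in $\ell^2\times\ell^2$. The symmetry $(r_n,p_n)\mapsto(r_{-n},-p_{-n-1})$ exchanges left and right.

In terms of a continuous particle label $y$, the dispersionless limit of \eqref{lat} is the $p$-system
\begin{equation}\label{psys}
r_t+p_y=0,\qquad p_t+F(r)_y=0 .
\end{equation}
Its sound speed is $c$ and its Riemann invariants are $p\pm h(r)$, where
\[
c(r)=\sqrt{F'(r)},\qquad h(r)=\int_0^rc=\frac{2\sqrt\alpha}{\alpha+1}[r]_+^{(\alpha+1)/2}.
\]
Let $(R,P)(\xi)$, $\xi=y/t$, be the classical Riemann solution for the step \cite{Sm}, taken right-continuous. Let $r_*$ be its middle strain, and put $c_\pm=c(r_\pm)$ and $c_*=c(r_*)$.

\paragraph{Expansive data:} These are the data with $p_+-p_-\ge|h(r_+)-h(r_-)|$. In this case
\[
2h(r_*)=\big[h(r_-)+h(r_+)-p_++p_-\big]_+,\qquad r_*\le\min(r_-,r_+).
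\]
For $\pm\xi>0$, the speed $c(R(\xi))$ is the point of $[c_*,c_\pm]$ nearest to $|\xi|$, and $P=p_\pm\mp(h(r_\pm)-h(R))$. The \emph{open fans} are the intervals $(-c_-,-c_*)$ and $(c_*,c_+)$. At $\xi=0$ the velocity jumps by $g=[p_+-p_--h(r_-)-h(r_+)]_+$. If $g>0$, the chain breaks.

\paragraph{Compressive data:} These are all other data. Now $r_*>\min(r_-,r_+)$ solves
\begin{equation}\label{mid}
p_--p_+=\Phi(r_*,r_-)+\Phi(r_*,r_+),\qquad
\Phi(r,r')=\begin{cases}h(r)-h(r'),&r\le r',\\ \sqrt{(F(r)-F(r'))(r-r')},&r>r'.\end{cases}
\end{equation}
If $r_*\le r_+$, the right-going wave is a fan as above, possibly empty. If $r_*>r_+$, it is a shock with speed
\begin{equation}\label{RH}
\srh=\Big(\frac{F(r_*)-F(r_+)}{r_*-r_+}\Big)^{1/2}\in(c_+,c_*).
\end{equation}
The left-going wave is described in the same way.

In both cases we measure the error by
\[
E_n(t)=|p_n(t)-P(n/t)|^2+|h(r_n(t))-h(R(n/t))|^2 .
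\]
The symbol $\|\cdot\|$ denotes the $\ell^2$ norm. Constants in $\lesssim$ and $O(\cdot)$ are independent of $n$ and $t$. Unless stated otherwise, they may depend on $\alpha$, the data and the test functions.

\section{Conservation laws and relative energy}\label{sec:energy}

Given a reference state $(\bar r,\bar p)$, we write
\begin{gather*}
z=r-\bar r,\qquad q=p-\bar p,\qquad f=F(r)-F(\bar r),\\
W=V(r)-V(\bar r)-F(\bar r)z,\qquad N=f-F'(\bar r)z .
\end{gather*}
Both $V$ and $F$ are convex, so $W\ge0$ and $N\ge0$. Put $\nu=(\alpha-1)/(\alpha+1)<1$.

\begin{lemma}\label{lem:W}
We have $(h(r)-h(\bar r))^2\le(\alpha+1)W$. If $\bar r$ is bounded above, then $f^2\lesssim W(1+W)^\nu$.
\end{lemma}

\begin{proof}
Replacing $r,\bar r$ by their positive parts leaves the left sides unchanged and does not increase $W$. So let $r,\bar r\ge0$, and write $W=z\int_0^1(F(\bar r+\theta z)-F(\bar r))\,d\theta$. For $z>0$ the integrand is at least $\theta^\alpha f$, because $F'(\bar r+\theta z')\ge\theta^{\alpha-1}F'(\bar r+z')$ for $z'\ge0$. For $z<0$ it is at most $\theta f$, by convexity. Hence $(\alpha+1)W\ge zf\ge(h(r)-h(\bar r))^2$, the last step by Cauchy--Schwarz. Next,
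\[
\tfrac12f^2=\int_{\bar r}^r(F-F(\bar r))F'\le F'(\max(r,\bar r))\,W,
\]
and the first inequality gives $\max(r,\bar r)^{\alpha+1}\lesssim1+W$.
\end{proof}

A reference motion $(\bar r_n(t),\bar p_n(t))$ has residual $e=(e^r,e^p)$, where
\[
e^r_n=\dot{\bar r}_n+\bar p_n-\bar p_{n-1},\qquad e^p_n=\dot{\bar p}_n+F(\bar r_{n+1})-F(\bar r_n).
\]
The deviations satisfy $\dot z_n=q_{n-1}-q_n-e_n^r$ and $\dot q_n=f_n-f_{n+1}-e^p_n$. The relative energy density $\eta_n=\frac12q_n^2+W_n$ therefore obeys
\begin{equation}\label{en}
\dot\eta_n=f_nq_{n-1}-f_{n+1}q_n+\dot{\bar r}_nN_n-f_ne_n^r-q_ne_n^p .
\end{equation}
We write $H=\sum_n\eta_n$. For time-dependent weights $a_n,b_n$, summation by parts gives
\begin{equation}\label{lin}
\frac{d}{dt}\sum(a_nz_n+b_nq_n)=\sum\big[\dot a_nz_n+(b_n-b_{n-1})f_n+(\dot b_n+a_{n+1}-a_n)q_n\big]-\sum(a_ne^r_n+b_ne^p_n).
\end{equation}

\begin{lemma}\label{lem:global}
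The solution of \eqref{lat} is unique and global, and $\sum_nE_n(t)\lesssim1+t$. If the perturbation of the step is initially in $\ell^1$, it remains in $\ell^1$.
\end{lemma}

\begin{proof}
The vector field is locally Lipschitz on the step plus $\ell^2\times\ell^2$. Fix $T\ge1$, and take the time-independent reference that interpolates linearly between the two states on $|n|\le T$. Then $H(0)\lesssim T$, and $e$ is $O(1/T)$ on $O(T)$ sites and zero elsewhere. Since $|f_n|+|q_n|\lesssim1+\eta_n$, identity \eqref{en} gives $\dot H\lesssim1+H/T$. So $H\lesssim T$ on $[0,T]$. This bounds $\|q\|$, hence $\|\dot r\|$, and the solution continues. The bound on $\sum E_n$ follows from Lemma \ref{lem:W}. The last claim follows from Gronwall's inequality in $\ell^1$.
\end{proof}

\section{Rarefaction waves}\label{sec:RW}

\begin{theorem}\label{thm:RW}
Let $\alpha>1$ and let the data be expansive, with an arbitrary $\ell^2$ perturbation.
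\begin{enumerate}
\item[(a)] $\sup_{t>0}\sum_{n\in\mathbb Z}E_n(t)<\infty$.
\item[(b)] For every compact subset $J$ of the open fans,
\[
\lim_{t\to\infty}\sum_{n/t\in J}\Big(|r_n(t)-R(n/t)|^2+|p_n(t)-P(n/t)|^2\Big)=0 .
\]
\item[(c)] If the perturbation is in $\ell^1$ and $\chi$ is smooth with compact support in the open fans, then
\[
\frac1t\sum_n\chi(n/t)\big(r_n-R(n/t),\;p_n-P(n/t)\big)=O(1/t).
\]
\item[(d)] Let the perturbation vanish, let $\alpha\le A$ and $r_*,r_\pm\in[1/A,A]$, and put $\delta=\max(r_-,r_+)-r_*$. Then $\sum_nE_n(t)\le C(A)\,\delta^{3/2}(\alpha-1)^{-1/2}$ for all $t>0$.
\end{enumerate}
\end{theorem}

Part (b) gives uniform convergence on $J$. Thus no solitary wave, breather or radiation, however large initially, can keep any energy in the interior of a fan. Part (d) is proved in the Appendix.

\subsection{A smooth approximate wave}

Put $\gamma=2/(\alpha-1)$ and
\[
L(t)=(L_0^3+t)^{1/3},\qquad t\ge t_1:=KL_0,\qquad L_0\ge K\ge1 .
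\]
Let $c_0$ be the least positive number among $c_*,c_\pm$, or $1$ if there is none. Fix $K$ so large that $L/t$ and $\dot L$ are at most $c_0/10$. In the proof we impose the data at time $t_1$ instead of time $0$.

We describe the construction for $y\ge0$; the other side is symmetric. Let $\Lambda(\xi)$ be the point of $[c_*,c_+]$ nearest to $\xi$, except that $\Lambda(\xi)=\min(\xi,c_+)$ when $c_*=0<c_+$. With a smooth even probability density $\varrho$ supported in $[-1,1]$, define
\[
\sigma(y,t)=\int\varrho(\theta)\Lambda(\xi_\theta)\,d\theta,\qquad \xi_\theta=\frac{y-\theta L}{t},\qquad
\bar r=c^{-1}(\sigma),\qquad \bar p=p_+-h(r_+)+h(\bar r).
\]
The \emph{corners} are those of the points $y=c_*t$ and $y=c_+t$ that are positive. Farther than $L$ from them, $(\bar r,\bar p)=(R,P)(y/t)$. We have
\[
\sigma_y=\frac1t\int\varrho\,\Lambda'(\xi_\theta)\,d\theta\ge0,\qquad
\sigma_t=-\frac1t\int\varrho\,\Lambda'(\xi_\theta)(\xi_\theta+\theta\dot L)\,d\theta .
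\]
Near a corner $\xi_\theta\ge\dot L$, so $\sigma_t\le0$ everywhere. Since $\xi_\theta=\Lambda(\xi_\theta)$ wherever $\Lambda'(\xi_\theta)\ne0$,
\begin{equation}\label{burg}
|\sigma_t+\sigma\sigma_y|\le\Big(\dot L+\max_{|\theta|\le1}|\sigma-\Lambda(\xi_\theta)|\Big)\sigma_y\le(\dot L+2L/t)\,\sigma_y .
\end{equation}
The left sides of \eqref{psys}, evaluated on $(\bar r,\bar p)$, equal $(1,\sigma)\,(c^{-1})'(\sigma)\,(\sigma_t+\sigma\sigma_y)$.

On the lattice we take
\[
\bar r_n=\bar r(n,t)-gt\,\mathbf 1_{n=0},\qquad \bar p_n=\bar p(n+\tfrac12,t),\qquad \sigma_n=\sigma(n,t).
\]
Then $\dot{\bar r}_n\le0$ and $F'(\bar r_n)=\sigma_n^2$. The residual is the continuum residual plus the error of a centred difference. That error is bounded by the local integral of $|\partial_y^3\bar p|$ or of $|\partial_y^3F(\bar r)|$. There are three kinds of sites.
\begin{itemize}
\item Within $L+1$ of a corner, $\sigma$ is bounded below and $|\partial_y^j\sigma|\lesssim t^{-1}L^{1-j}$ for $j\ge1$. Hence $|e_n|\lesssim t^{-5/3}$ on these $O(t^{1/3})$ sites.
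\item At the other sites of the fans the continuum residual vanishes. Up to constants, $\bar p$ and $F(\bar r)$ are $|y/t|^{\gamma+1}$ and $|y/t|^{\gamma+2}$. Hence $|e_n|\lesssim t^{-1-\gamma}(1+|n|)^{\gamma-2}$. When $c_*=0$, this bound also holds for $|n|\le1$ by direct evaluation, because the jump $g$ of $\bar p$ cancels the term $-g$ in $\dot{\bar r}_0$.
\item At all remaining sites $e_n=0$.
\end{itemize}
Consequently, for each $\xi_1>0$,
\begin{equation}\label{res}
\|e\|\lesssim t^{-1-\min(\gamma,1/2)},\qquad \sum_{n\ge\xi_1t}|e_n|\lesssim t^{-4/3}.
\end{equation}

\subsection{The global bound}

We prove (a). Summing \eqref{en} and using Lemma \ref{lem:W}, we get
\begin{equation}\label{Hineq}
\dot H+\sum_n|\dot{\bar r}_n|N_n\lesssim\|e\|\,H^{1/2}(1+H)^{\nu/2}.
\end{equation}
So the maximum $S$ of $H^{1/2}$ over any interval $[t_1,T]$ satisfies
\begin{equation}\label{S}
S\le H(t_1)^{1/2}+C(1+S)^\nu\int_{t_1}^\infty\|e\|\,dt .
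\end{equation}
Since $\nu<1$, it follows from \eqref{res} that
\begin{equation}\label{diss}
\sup_tH<\infty,\qquad\int_{t_1}^\infty\sum_n|\dot{\bar r}_n|N_n\,dt<\infty .
\end{equation}

It remains to compare the reference with the exact wave at the elapsed time $t-t_1$. On each half-line, $h(\bar r(\cdot,t))$ lies between two translates, by $O(L)$, of the monotone function $h(R(\cdot/(t-t_1)))$. Let $\delta_h$ be the variation of $h\circ R$ and $\gamma_h$ its Lipschitz constant. The squared $\ell^2$ distance between the two waves, in the variables $(h,p)$, is then at most a constant times
\begin{equation}\label{shift}
\delta_hL\,\min\Big(\delta_h,\frac{\gamma_hL}{t-t_1}\Big).
\end{equation}
This is bounded and tends to zero. Together with Lemma \ref{lem:W}, this proves (a).

By \eqref{shift}, it suffices to prove (b) for $(z,q)$. The same holds for (c), since shifting $t$ by $t_1$ changes the $O(t)$ terms of the sum by $O(1/t)$ each. By symmetry we treat only the right fan.

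Fix $\xi_1\in(c_*,c_+)$. For large $t$ and $n\ge\xi_1t-1$, the value $\bar r_n$ is bounded below by a positive constant at all times up to $t$. The bound on $H$ then bounds $z_n$. At these sites
\begin{equation}\label{equiv}
W_n\asymp N_n\asymp z_n^2,\qquad|f_n|\lesssim|z_n| .
\end{equation}
In the interior of the fan $|\dot{\bar r}_n|\asymp1/t$. So \eqref{diss} gives, for compact $J\subset(c_*,c_+)$,
\begin{equation}\label{zint}
\int^\infty\sum_{n/t\in J}z_n^2\,\frac{dt}t<\infty .
\end{equation}
This estimate says nothing about the velocities. We control their mean in the next subsection and their fluctuation in the one after it.

\subsection{Transport of a Riemann invariant}

\begin{lemma}\label{lem:tr}
Let $\chi$ be continuous, zero on $(-\infty,\xi_1]$, smooth on $(-\infty,c_+]$ and constant on $[c_+,\infty)$. If $\chi(c_+)\ne0$, assume that the perturbation is in $\ell^1$. Define $\psi$ by $\psi(2\sqrt{c_+\xi})=\sqrt{\xi/c_+}\,\chi(\xi)$ for $0\le\xi\le c_+$, and extend it by constants. Then, as $t\to\infty$,
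\[
\sum_n\chi(n/t)(q_n-\sigma_nz_n)(t)=\sum_n\psi(n/t)(q_n-c_+z_n)(t_1)+O(1).
\]
\end{lemma}

\begin{proof}
For $y>0$ and $\tau\le t$ put $\hat c=\min(y/\tau,c_+)$. Label the left-going characteristics by
\[
Y(y,\tau)=\begin{cases}2\sqrt{c_+y\tau},&y\le c_+\tau,\\ y+c_+\tau,&y\ge c_+\tau.\end{cases}
\]
This function is $C^1$ and satisfies $Y_\tau=\hat cY_y$. Define $b=Y_y\,\psi(Y/t)$ and $a=-Y_\tau\,\psi(Y/t)=-\hat cb$. The pair $(b,-a)$ is a gradient, and $\hat c_\tau+\hat c\hat c_y=0$. Therefore
\begin{equation}\label{adj}
b_\tau+a_y=0,\qquad a_\tau+\hat c^2b_y=0,\qquad b(y,t)=\chi(y/t).
\end{equation}

The functions $a,b$ vanish for $y\le\xi_1t$ and are constant for $y\ge2c_+t$. They are fixed Lipschitz functions of $(y/t,\tau/t)$, with bounded second derivatives off two straight lines. So their first derivatives are $O(1/t)$. Their differences in $n$ equal their $y$-derivatives up to $O(t^{-2})$, except at $O(1)$ sites. The discrepancy thus has $\ell^2$ norm $O(1/t)$. On their support, $\sigma$ and $\hat c$ differ by $O(L/\tau)$ on $O(L)$ sites, so $\|\sigma-\hat c\|=O(1)$ there.

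Use \eqref{lin} with $a_n=a(n,\tau)$ and $b_n=b(n,\tau)$, and insert $f_n=\sigma_n^2z_n+N_n$. The leading linear terms cancel by \eqref{adj}. By \eqref{res}, \eqref{diss} and \eqref{equiv}, what remains is $O(t^{-1}+\tau^{-4/3})$. Its integral over $t_1\le\tau\le t$ is $O(1)$. Finally, replacing $\hat c$ by $\sigma$ at $\tau=t$, and $\psi((n+c_+t_1)/t)$ by $\psi(n/t)$ at $\tau=t_1$, costs $O(1)$.
\end{proof}

\subsection{Decay inside the fans}

We prove (b). Let $J\subset(\xi_1,c_+)$ be a compact interval. Let $\chi=\zeta^2$, where $\zeta\ne0$ is smooth and supported in the interior of $J$. For large $t$ put $\chi_n=\chi(n/t)$ and
\[
Z=\frac1t+\Big(\sum_{n/t\in J}z_n^2\Big)^{1/2},\qquad Q^2=\sum\chi_nq_n^2,\qquad m=t^{-1/2}\sum\chi_nq_n .
\]

\paragraph{Mean velocity:} Lemma \ref{lem:tr} and Cauchy--Schwarz give
\[
m^2\lesssim Z^2+\frac1t+\sum_{n/t\in\operatorname{supp}\psi}(z_n^2+q_n^2)(t_1).
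\]
The support of $\psi$ is compact in $(0,\infty)$. So each $n$ enters the last sum only during an interval of $\ln t$ of bounded length. With \eqref{zint} we obtain
\begin{equation}\label{mint}
\int^\infty(Z^2+m^2)\,\frac{dt}t<\infty .
\end{equation}

\paragraph{Virial estimate:} In the fan, $X=P-\xi R$ satisfies $X'=-R$ and $X-\xi X'=P$. For $n/t\in J$ define
\[
w_n=x_n-tX\big((n+\tfrac12)/t\big)-\mu(t),
\]
where $\mu$ is chosen so that $\sum\chi_nw_n=0$. Then $\dot w_n=q_n-\dot\mu$ and $w_{n-1}-w_n=z_n+O(t^{-2})$. Summing the differences gives $|w_n|\lesssim t^{1/2}Z$. Differentiating the constraint gives $|\dot\mu|\lesssim t^{-1/2}(|m|+Z)$.

The quantity $I=\sum\chi_nw_nq_n$ satisfies $|I|\lesssim tZQ$ and
\[
\dot I=Q^2-\dot\mu\,t^{1/2}m+\sum\dot\chi_nw_nq_n+\sum(\chi_nw_n-\chi_{n-1}w_{n-1})f_n-\sum\chi_nw_ne^p_n .
\]
The second term is $O(m^2+Z^2)$. The third is $O(ZQ)$, because $|\dot\chi_n|\lesssim|\zeta(n/t)|/t$. The last two are $O(Z^2)$, by \eqref{equiv} and because $e_n=O(t^{-3})$ on $J$. Hence
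\[
\frac d{dt}\frac It\ge\frac{Q^2/2-C(Z^2+m^2)}{t}.
\]
Since $I/t$ is bounded, \eqref{mint} yields $\int^\infty Q^2\,dt/t<\infty$. As $J$ and $\zeta$ were arbitrary,
\begin{equation}\label{full}
\int^\infty\sum_{n/t\in J}(z_n^2+q_n^2)\,\frac{dt}t<\infty\qquad\text{for every compact }J\subset(c_*,c_+).
\end{equation}

\paragraph{Local energy:} By \eqref{en} and \eqref{equiv},
\[
\Big|\frac d{dt}\sum\chi_n\eta_n\Big|\lesssim\frac1t\sum_{n/t\in J}(z_n^2+q_n^2)+\|e\| .
\]
The right side is integrable, so $\sum\chi_n\eta_n$ has a limit. By \eqref{full} the limit is zero. This proves (b).

\subsection{Rates of convergence}

We prove (c). Let $\chi$ be supported in $(\xi_1,c_+)$. On $[c_*,c_+]$ solve $2\xi b'+b=\chi'$ with $b=0$ for $\xi\le\xi_1$, and put $a=\chi-\xi b$. Then $a'=\xi b'$.

Use \eqref{lin} with $a_n=a(\sigma_n)$ and $b_n=b(\sigma_n)$ for $n\ge0$, and with zero weights for $n<0$. Replace the differences by derivatives and $\sigma_t$ by $-\sigma\sigma_y$. This changes the coefficients by $O(t^{-7/6})$ in $\ell^2$, because $\sigma_t+\sigma\sigma_y$, $\sigma_{yy}$ and $\sigma_y^2$ have at most that size. The linear terms then cancel, and
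\[
\frac d{dt}\sum(a_nz_n+b_nq_n)=\sum b'(\sigma_n)\,\sigma_y(n,t)\,N_n+O(t^{-7/6}).
\]
By \eqref{burg}, $\sigma_y(n,t)\lesssim|\dot{\bar r}_n|$ on the support of the weights. So the right side is integrable by \eqref{diss}, and
\[
\sum(a_nz_n+b_nq_n)=\sum\chi(n/t)z_n+\sum b(\sigma_n)(q_n-\sigma_nz_n)
\]
is bounded for large $t$. In the last sum we may replace $b(\sigma_n)$ by $b(\min(n/t,c_+))$ at a cost $O(1)$. That sum is then bounded by Lemma \ref{lem:tr}. Thus $\sum\chi(n/t)z_n=O(1)$. Applying this to $\xi\chi$ and using Lemma \ref{lem:tr} again gives $\sum\chi(n/t)q_n=O(1)$. This proves (c).

\begin{proposition}
Suppose a fan is nonempty. Then $O(1/t)$ in (c) cannot be replaced by $o(1/t)$, and no rate in (b) holds for all $\ell^2$ perturbations.
\end{proposition}

\begin{proof}
Take the right fan and $\chi\ge0$, $\chi\ne0$. Shifting the step by one site is a finitely supported perturbation. By (b), it changes $\sum\chi(n/t)r_n$ by an amount that tends to $\int\chi'R=-\int\chi R'\ne0$. This proves the first claim.

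Let $\omega(t)\to0$ be given; we may assume $\omega(t)\ge t^{-1/4}$. Choose $T_j\to\infty$ such that the supports of $\psi(\cdot/T_j)$ are disjoint and $\omega_j=j\,\omega(T_j-t_1)$ is square-summable. Perturb the velocities by $\sum_j\omega_jT_j^{-1/2}\psi(n/T_j)$, which is in $\ell^2$. By Lemma \ref{lem:tr}, the $\ell^2$ error on the support of $\chi$ at time $T_j$ is at least $\omega_j/C-CT_j^{-1/2}$. So the error is not $O(\omega)$.
\end{proof}

\section{Dispersive shock waves}\label{sec:DSW}

We define the speed of the right front by
\[
s_+=\inf\Big\{s>0:\ \lim_{t\to\infty}\frac1t\sum_{n\ge st}|h(r_n(t))-h(r_+)|^2=0\Big\},\qquad\inf\emptyset=\infty .
\]
This definition presupposes no structure of the DSW. It also ignores any finite number of solitary waves running ahead. A lower bound on $s_+$ therefore concerns a disturbance of macroscopic size.

\begin{theorem}\label{thm:DSW}
Let $\alpha>1$ and let the data be compressive, with an arbitrary $\ell^2$ perturbation.
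\begin{enumerate}
\item[(a)] The mean force at the contact $n=0$ is at least the classical one:
\[
\liminf_{T\to\infty}\frac1{\ln T}\int_1^TF(r_0(t))\,\frac{dt}t\ge F(r_*).
\]
\item[(b)] If $r_*>r_+$, then $s_+\ge\srh$.
\item[(c)] If $r_*>r_+$ and $\sup_{n,t}(|r_n|+|p_n|)<\infty$, then $s_+>\srh$.
\end{enumerate}
The mirror statements hold for a left-going shock.
\end{theorem}

Parts (a) and (b) are unconditional, and they include shocks into an uncompressed chain, $r_+=0$.

\subsection{Averaged conservation laws}

In this section the reference is $(\bar r_n,\bar p_n)=(R,P)(n/t)$. For $\varphi\in C_c^\infty(\mathbb R)$ and $M,t\ge1$, the first equation of \eqref{lat} gives
\begin{equation}\label{mass0}
\frac1t\sum_n\varphi\Big(\frac n{Mt}\Big)(r_n(t)-r_n(0))=\varphi(0)(p_--p_+)+O(M^{-1/2}),
\end{equation}
uniformly in $M$ and $t$. Indeed, after summation by parts the velocity step contributes the first term. The rest of $p$ has norm $O(t^{1/2})$ by Lemma \ref{lem:global}, and the differences of the test function have norm $O((Mt)^{-1/2})$. Lemma \ref{lem:global} also bounds $[r_n]_+$ in the mean. With \eqref{mass0}, this shows that $\sum_{|n|\le Mt}|r_n|=O(t)$ for fixed $M$.

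To a sequence $G_n(t)$ we associate the measures
\[
\varphi\longmapsto\frac1{\ln T}\int_1^T\frac1t\sum_n\varphi(n/t)\,G_n(t)\,\frac{dt}t .
\]
Any sequence $T\to\infty$ has a subsequence along which the measures of $z_n,q_n,f_n$ converge weakly. Call the limits $z,q,f$. We have $|f_n|\lesssim E_n^{1/2}+E_n^{\alpha/(\alpha+1)}$, so Lemma \ref{lem:global} gives $q\in L^2$ and $f\in L^2+L^{(\alpha+1)/\alpha}$. Since $[r_n]_+$ is locally bounded in the mean of order $\alpha+1$, the singular part of $z$ is nonpositive.

From \eqref{lat},
\begin{equation}\label{avg}
\frac d{dt}\Big[\frac1t\sum\varphi(n/t)r_n\Big]=\frac1{t^2}\sum\big[\varphi'(n/t)p_n-(\xi\varphi)'(n/t)r_n\big]+O(t^{-2}).
\end{equation}
The same identity holds with $(r_n,p_n)$ replaced by $(p_n,F(r_n))$. The brackets on the left are bounded. So, after integrating and dividing by $\ln T$, we find that the averages satisfy the self-similar form of mass and momentum conservation. The classical solution does too. Subtracting, we obtain in the sense of distributions
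\begin{equation}\label{ss}
q'=\xi z',\qquad f'=\xi q' .
\end{equation}

In particular $(q-\xi z)'=-z$, so $q-\xi z$ is locally of bounded variation. Hence $z$ is a locally integrable function plus an atom of mass $z_{\rm at}\le0$ at $\xi=0$. By \eqref{ss}, the function $k=f-\xi^2z$ is locally absolutely continuous, and
\begin{equation}\label{k}
k'=-2\xi z,\qquad k=(F'(R)-\xi^2)z+N,\qquad N:=f-F'(R)z\ge0\quad\text{a.e.}
\end{equation}
The sign of $N$ is inherited from $N_n\ge0$.

Finally, $R$ exceeds the step by the total mass $p_--p_+$. So \eqref{mass0} implies
\begin{equation}\label{mass}
\int\varphi(\xi/M)\,z(d\xi)=O(M^{-1/2})\quad\text{as }M\to\infty,\quad\text{if $\varphi$ is constant near }0 .
\end{equation}

\subsection{A comparison principle}

\begin{lemma}\label{lem:k}
We have $k\ge0$ on $\mathbb R$.
\end{lemma}

\begin{proof}
On an interval where $c(R)$ equals a constant $\bar c$ and $|\xi|\ne\bar c$, equations \eqref{k} give
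\begin{equation}\label{mono}
\Big(\frac k{\bar c^2-\xi^2}\Big)'=\frac{2\xi N}{(\bar c^2-\xi^2)^2}.
\end{equation}

To the right of both waves we have $\bar c=c_+<\xi$. There $k/(\xi^2-c_+^2)$ is nonincreasing, so $k/\xi^2=f/\xi^2-z$ has a limit in $[-\infty,\infty)$. Test it against $M^{-1}\varphi(\xi/M)$, with $\varphi\ge0$ supported in $(1,2)$. By \eqref{mass} and the integrability of $f$, the limit is zero. Hence $k\ge0$ in this region, and likewise to the left of both waves.

In a fan $F'(R)=\xi^2$, so $k=N\ge0$.

Between the two waves $|\xi|<\bar c=c_*$, and \eqref{mono} gives $k(\xi)\ge k(0)(1-\xi^2/c_*^2)$. It remains to show that $k(0)\ge0$.

Suppose $k(0)<0$. The three cases above then give $k(\xi)>k(0)$ for all $\xi\ne0$. Let $\varphi$ be even, nonincreasing in $|\xi|$ and equal to $1$ on $[-1,1]$. Put $\varphi_M=\varphi(\cdot/M)$ with $M\ge1$. Insert $z=-k'/(2\xi)$ and integrate by parts on each half-line. There is no boundary term at $0$, since $k(\xi)-k(0)=o(\xi)$ by \eqref{k}. We obtain
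\[
\int\varphi_M\,z(d\xi)=z_{\rm at}+\int(k-k(0))\Big(\frac{\varphi_M'}{2\xi}-\frac{\varphi_M}{2\xi^2}\Big)d\xi\le-\int_{-1}^1\frac{k-k(0)}{2\xi^2}\,d\xi<0 .
\]
The upper bound is independent of $M$, which contradicts \eqref{mass}.
\end{proof}

\subsection{The mean force and the front speed}

\paragraph{Proof of (a):} Take a sequence $T\to\infty$ realizing the lower limit. Repeat the momentum version of \eqref{avg}, summing only over $n\ge0$, with $\varphi=1$ near $0$. This produces the boundary term $F(r_0)/t$. Put $\Pi=F(R)+f$ and $U=P+q$, so that $(\Pi-\xi U)'=-U$. The mean of $F(r_0)$ then tends to
\[
-\int_0^\infty\big[\varphi'\Pi-(\xi\varphi)'U\big]d\xi=(\Pi-\xi U)(0)=F(r_*)+k(0).
\]
In the last step we used $f-\xi q=k-\xi(q-\xi z)$. Now apply Lemma \ref{lem:k}.

\paragraph{Proof of (b):} By the definition of $s_+$, we have $\Pi=F(r_+)$ on $(s_+,\infty)$. Since $\Pi'=\xi^2(R+z)'$, the mean strain $R+z$ is constant there. By \eqref{mass} the constant is $r_+$. If $s_+<\srh$, then for $\xi\in(s_+,\srh)$
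\[
k(\xi)=F(r_+)-F(r_*)-\xi^2(r_+-r_*)=-(\srh^2-\xi^2)(r_*-r_+)<0 .
\]
This contradicts Lemma \ref{lem:k}.

\paragraph{Proof of (c):} Suppose $s_+=\srh$. As in (b), $z=f=0$ on $(\srh,\infty)$, so $k(\srh)=0$. By \eqref{mono} and $k(0)\ge0$, it follows that $N=0$ on $(0,\srh)$. In that interval $N_n\asymp z_n^2$, because the solution is bounded and $r_*>0$. So the averages of $|z_n|$ vanish there. They also vanish on $(\srh,\infty)$, where $z=0$ and the averages of $[z_n]_+$ vanish by the definition of $s_+$.

Hence there are times $T_j\to\infty$ and a disc $\Omega$ in the $(y,t)$ plane, centred on the line $y=\srh t$, such that $r_{\lfloor T_jy\rfloor}(T_jt)\to R(y/t)$ in $L^2(\Omega)$. We show that this contradicts energy conservation, an obstruction also used in \cite{HR,BJ}.

Let $B_0=\mathbf 1_{[-1/2,1/2]}$, $B_1=B_0*B_0$ and $B_2=B_1*B_0$. With lattice values taken at time $T_jt$, set
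\[
r^j=\sum r_nB_0(T_jy-n),\qquad p^j=\sum p_nB_1(T_jy-n-\tfrac12),\qquad F^j=\sum F(r_n)B_2(T_jy-n).
\]
Then $p^j_y=-r^j_t$ and $p^j_t=-F^j_y$ exactly, so $\nabla(p^j-P)\to0$ in $H^{-1}(\Omega)$. Ne\v{c}as' inequality \cite{Ne} states that $\|v\|_{L^2(\Omega)}\le C\|\nabla v\|_{H^{-1}(\Omega)}$ for $v$ of mean zero. Along a subsequence, therefore, $p^j$ converges in $L^2(\Omega)$ to $P$ plus a constant. The piecewise constant interpolant of $p_n$ has the same limit locally, since the $L^2$ norm of a linear function on a cell controls its end values.

We may now pass to the limit in the exact law
\[
\frac d{dt}\big(\tfrac12p_n^2+V(r_n)\big)=F(r_n)p_{n-1}-F(r_{n+1})p_n .
\]
So the shock conserves energy as well as mass and momentum. The three jump conditions imply
\[
\int_{r_+}^{r_*}F(r)\,dr=\tfrac12(r_*-r_+)\big(F(r_*)+F(r_+)\big).
\]
This is impossible, because $F$ is strictly convex on $[r_+,r_*]$. \qed

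\section{Comparison with the quasi-continuum models}\label{sec:comp}

Put $\alpha=1+\epsilon^2$. In lattice coordinates, the characteristic speeds of the log-KdV model ($i=1$) and the generalized-KdV model ($i=2$) are
\[
c_1(r)=1+\frac{\epsilon^2}2(1+\ln r),\qquad c_2(r)=1+\frac{\alpha-r^{(1-\alpha)/\alpha}}2 .
\]
The predictions of \cite[Sections 8 and 9]{Y} can be written as follows. For $r_-<r_+$, the RW is $R_i(n/t)$, where $R_i$ is $c_i^{-1}$ truncated to $[r_-,r_+]$. For $r_->r_+$, the solitonic edge of the DSW has speed $s_i=\frac13c_i(r_+)+\frac23c_i(r_-)$.

\begin{corollary}
Fix $r_\pm>0$ and let $\epsilon$ be small. The constants below are independent of $\epsilon$ and $t$.
\begin{enumerate}
\item[(a)] Let $r_-<r_+$ and $p_+-p_-=h(r_+)-h(r_-)$, with no perturbation. For all $t>0$,
\[
\frac1{\epsilon^2t}\sum_{n\in\mathbb Z}\big|[r_n(t)]_+-R_i(n/t)\big|^2\le C\Big(\epsilon^4+\frac1{\epsilon^3t}\Big).
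\]
On the ray $\xi=c(r)$, with $r\in(r_-,r_+)$ fixed and $l=1+\ln r$,
\[
\lim_{t\to\infty}\big(R_i(\xi)-r_{\lfloor\xi t\rfloor}(t)\big)=\frac{\epsilon^2r}4\beta_i+O(\epsilon^4),\qquad\beta_1=l^2-2,\quad\beta_2=3l^2-4 .
\]
\item[(b)] Let $\lambda=\ln(r_-/r_+)>0$ and $p_--p_+=r_--r_++O(\epsilon^2)$, with any $\ell^2$ perturbation. Then
\[
s_+-s_i\ge\frac{\epsilon^2}2D(\lambda)-C\epsilon^4,\qquad D(\lambda)=\frac\lambda{1-e^{-\lambda}}-1-\frac{2\lambda}3 .
\]
Moreover $D(\lambda)>0$ whenever $r_-\ge9r_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Taylor expansion gives $c-c_i=\epsilon^4\beta_i/8+O(\epsilon^6)$ and $c_i'=\epsilon^2/(2r)+O(\epsilon^4)$, locally uniformly in $r>0$. Hence $R_i-R=O(\epsilon^2)$, and this difference is supported in an interval of length $O(\epsilon^2)$. On the ray $\xi=c(r)$ it has the stated expansion. Also $|[r_n]_+-R|\lesssim|h(r_n)-h(R)|$, because $h$ is convex and $R\ge r_-$. Part (a) now follows from Theorem \ref{thm:RW}(b) and (d).

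For (b), $\Phi(r,r')=r-r'+O(\epsilon^2)$ locally uniformly, so \eqref{mid} gives $r_*=r_-+O(\epsilon^2)$. Then
\[
\srh=1+\frac{\epsilon^2}2\Big(\ln r_++\frac\lambda{1-e^{-\lambda}}\Big)+O(\epsilon^4),\qquad
s_i=1+\frac{\epsilon^2}2\Big(\ln r_++1+\frac{2\lambda}3\Big)+O(\epsilon^4),
\]
and Theorem \ref{thm:DSW}(b) applies. Since $\lambda/(1-e^{-\lambda})=\frac\lambda2+\frac\lambda2\coth\frac\lambda2$, the function $D$ is convex, with $D(0)=0$. Finally $D(\ln9)=\frac{11}{24}\ln9-1>0$, so $D>0$ on $[\ln9,\infty)$.
\end{proof}

The fan occupies about $\epsilon^2t$ sites, so (a) bounds the mean square error over the fan. It justifies both model RWs uniformly for $t\gg\epsilon^{-3}$.

The velocity jump in (b) is the one produced by the unidirectional ansatz of \cite{Y}. So for strong jumps both fitting formulas are wrong at order $\epsilon^2$, which is the order the models are meant to resolve. The guaranteed discrepancy is very small at the ratio $9$, the largest simulated in \cite{Y}, and does not conflict with the agreement reported there. It grows like $\epsilon^2\lambda/6$ for large $\lambda$.

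\section{Conclusions and future challenges}\label{sec:concl}

The classical Riemann solution plays two roles for the Hertzian lattice. For expansive data it describes the motion up to a bounded $\ell^2$ error, which vanishes inside the fans. For compressive data it gives lower bounds on the mean contact force and on the front speed.

Several questions remain. We have not proved pointwise convergence in the constant regions or at the edges of the fans. Nor have we obtained a pointwise rate for localized data, as is known for the Toda lattice \cite{EMT}. For DSWs we have not determined $s_+$, or even shown that it is finite, and the boundedness assumed in Theorem \ref{thm:DSW}(c) is not proved here. For weak jumps our bound accounts for three quarters of the excess $s_+-c_+$ predicted by the KdV equation. Closing this gap will need information on the oscillations that mass and momentum conservation do not provide.

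\section*{Appendix}

We prove Theorem \ref{thm:RW}(d). All constants here depend only on $A$. Assume $\delta>0$ and put
\[
d=(\alpha-1)\delta,\qquad B=\delta^{3/4}(\alpha-1)^{-1/4}\asymp\gamma d^{3/4}.
\]
Then $c_\pm-c_*\lesssim d$ and $\gamma d\lesssim1$, while $c_0$ is bounded below. So $K$ can be fixed, and we may take $L_0\asymp d^{-1/2}$.

For $1\le j\le3$, the $j$th derivatives of $c^{-1}$, $h\circ c^{-1}$ and $F\circ c^{-1}$ are $O(\gamma^j)$ on $[c_*,c_\pm]$. The $y$-derivative of $\Lambda(y/t)$ has $L^1$ norm $O(d)$ and $L^2$ norm $O(\sqrt{d/t})$. Young's inequality gives
\[
\|\partial_y^j\sigma\|_{L^2}\lesssim L^{1-j}\sqrt{d/t},\qquad\|\sigma_y\|_{L^\infty}\lesssim d/L .
\]
By the chain rule, $\partial_y^3\bar p$ and $\partial_y^3F(\bar r)$ are $O(\gamma L^{-2}\sqrt{d/t})$ in $L^2$.

The factor multiplying $\sigma_y$ in the middle of \eqref{burg} is $O(\dot L+\min(L/t,d))$. This is $O(L^{-2})$, as one sees by treating $t\le L_0^3$ and $t\ge L_0^3$ separately. Samples of $\sigma_y$ at unit spacing are bounded in $\ell^2$ by $C\|\sigma_y\|_{H^1}$. Therefore
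\[
\|e\|\lesssim\gamma L^{-2}\sqrt{d/t},\qquad\int_{t_1}^\infty\|e\|\,dt\lesssim\gamma\sqrt d\,L_0^{-1/2}\lesssim B .
\]

At time $t_1$ the reference differs from the step by $O(\delta)$ on $O(L_0)$ sites. So $H(t_1)\lesssim\delta^2L_0\lesssim B^2$, and \eqref{S} becomes $S\lesssim B(1+S)^\nu$. This implies $1+S\lesssim(1+B)^{1/(1-\nu)}$, and hence
\[
(1+S)^\nu\lesssim(1+B)^{(\alpha-1)/2}\lesssim1,
\]
where we used $B\lesssim(\alpha-1)^{-1/4}$. Thus $H\lesssim B^2$ for all time.

In \eqref{shift} we have $\delta_h\lesssim\delta$ and $\gamma_h\lesssim\gamma$. That expression is $O(\delta^2L_0)$ for $t-t_1\le L_0^3$, and $O(\delta\gamma/L_0)$ afterwards. Both bounds are $O(B^2)$, and Lemma \ref{lem:W} completes the proof. \qed

\end{document}
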